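\documentclass[aps,prb,onecolumn]{revtex4-2}
\usepackage{amsmath,amssymb}
\newcommand{\E}{\mathbb{E}}
\newcommand{\Prw}{\mathbb{P}}

\begin{document}

\title{Shape-driven ferromagnetic transition and exact $N^{-1/4}$ law in the frustrated classical $XY$ model on the kagome lattice}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We solve the ground-state ensemble of the classical $XY$ model on the kagome lattice with ferromagnetic slanted bonds and antiferromagnetic horizontal bonds, for hexagonal samples with free boundaries and frustration $3/4<f<1$. The ground states are mapped one-to-one onto a random walk coupled to a one-dimensional gas of two species. Apart from one exceptional value of $f$, there are exactly five phases, selected by the aspect ratio of the sample. In four of them we prove the $N^{-1/4}$ law for the magnetization of $N$ spins, previously found numerically, and obtain its amplitude in closed form. Beyond a critical aspect ratio the law fails and the sample is a ferromagnet. In each phase we find the number of ground states up to a bounded factor. It is of order $18^L$ for the regular hexagon of side $L$, and of order $8^L\ln L$ for the rhombus, where enumeration had suggested $e^{2.2L}$.
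\end{abstract}

\maketitle

Magnets built from corner-sharing triangles often have a very large number of classical ground states, and their low-temperature patterns are then decided by counting. The standard example is the planar kagome antiferromagnet, whose entropy is proportional to the area \cite{Baxter}. If one of the three bond directions is made inequivalent, the entropy becomes proportional to the linear size. Such anisotropic models were proposed for the mineral volborthite \cite{WVK,YAE} and for networks of $0$- and $\pi$-Josephson junctions \cite{AF,NFE}.

Andreanov and Fistul \cite{AF} studied the $XY$ version. They found numerically that the magnetization of $N$ spins decays as $N^{-1/4}$, with ferromagnetic correlations across the horizontal chains and short-range correlations along them. They also conjectured that the number $R$ of ground states satisfies $\log R\simeq\sqrt N$. Bounds of this order had been obtained for the equivalent antiferromagnet by Wang, Vishwanath and Kim \cite{WVK}, and an upper bound by Yavors'kii, Apel and Everts \cite{YAE}. Reference \cite{WVK} also gives a transfer-matrix asymptotic formula for a periodic geometry and notes that the exponent depends on the geometry. For the free $L\times L$ rhombus it estimates $R\approx e^{2.2L}$ from enumeration up to $L=9$. Later, the constraints were recast as a long-range Ising interaction \cite{NFE}. To our knowledge, the exponent for free boundaries was not known and the $N^{-1/4}$ law had not been derived.

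In this Letter we obtain both, and show that the law holds only below a critical aspect ratio. The key fact is that adjacent chains differ by a single binary choice. These choices form a random walk, and the range of the walk fixes the range of an exclusion rule along the chains. The two entropies compete, and the shape of the sample decides the outcome.

We consider unit spins $S_i=e^{i\varphi_i}$ with the energy
\begin{equation}
H=-\sum_{\langle ij\rangle}\alpha_{ij}\cos(\varphi_i-\varphi_j),
\end{equation}
where $\alpha_{ij}=\alpha=1-2f$ on horizontal bonds and $\alpha_{ij}=1$ on the others. For $3/4<f<1$ we define $u\in(0,\pi/3)$ by $\cos u=1/(2|\alpha|)$. The value $u=\pi/4$ is excluded for now and is solved at the end.

The sample is specified by integers $1\le L<W$. The sites without horizontal bonds, called apexes, are
\[
(m,t),\qquad |t|\le L,\qquad m=|t|+\tfrac12,\ |t|+\tfrac52,\ \dots,\ 2W-\tfrac32-|t| .
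\]
Chain $t$, with $-L<t\le L$, runs between the apex rows $t-1$ and $t$ and has integer site coordinates. The apex $(m,t)$ forms a triangle with the sites $m\pm\frac12$ of chain $t$ and of chain $t+1$, whenever that chain is present. The sample is a hexagon with $N=(6L+1)W-3L^2+L$ spins. We define its aspect ratio, and the \emph{depth} (half-height) at abscissa $x$, by
\[
\rho=2L/W,\qquad k(x)=\min\{L,\ x-\tfrac12,\ 2W-\tfrac32-x\}.
\]
The regular hexagon has $W=2L$; the sample with 24 triangles in Ref.~\cite{AF} is the case $L=2$. The rhombus of Ref.~\cite{WVK} has $W=L+1$.

Ground states are counted modulo global rotations, and $\langle\cdot\rangle$ is the uniform average over them. This is the zero-temperature limit of the Gibbs average at fixed $N$, because all ground states have the same Hessian \cite{WVK}, and it is positive apart from the global rotation. The magnetization is $M=|\sum_iS_i|/N$.

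To state the results, let $\mu_n>2$ and $\nu_n$ be given by
\begin{equation}\label{munu}
\mu_n^{\,n/2-1}(\mu_n-2)=1,\qquad \nu_n=2\cos\frac{\pi}{n+2},
\end{equation}
and put $\mu_\infty=\nu_\infty=2$. Define $\rho_0=0$ and
\[
\rho_n=\frac{\ln(\mu_n/\mu_{n+1})}{\ln(\nu_{n+1}/\nu_n)}\quad(n=1,2,3),\qquad
\rho_4=\frac{\ln(\mu_4/2)}{\ln(2/\nu_4)} .
\]
The first values are
\[
\begin{array}{c|cccc}
n&1&2&3&4\\ \hline
\mu_n&4&3&(3+\sqrt5)/2&1+\sqrt2\\
\nu_n&1&\sqrt2&(1+\sqrt5)/2&\sqrt3\\
\rho_n&0.830&1.012&1.190&1.309
\end{array}
\]
Let $W\to\infty$ with $\rho$ converging to a limit in $(0,2]$. Below, $C$ and $c$ are positive constants that may depend on $u$ and on this limit, and $\asymp$ means equality up to such constants. We prove that
\begin{equation}\label{entropy}
\frac{\ln R}{W}\to\max_{n\in\{1,2,3,4,\infty\}}(\ln\mu_n+\rho\ln\nu_n),
\end{equation}
together with the following three statements.

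(i) If the limit of $\rho$ lies in $(\rho_{n-1},\rho_n)$ with $1\le n\le4$, then $R\asymp\mu_n^W\nu_n^{2L}$ and
\begin{equation}\label{law}
N^{1/2}\langle M^2\rangle\to\frac4{27}\,(1+2\cos u)^2\,\chi_n\,\frac{(3-\rho)\sqrt{3\rho}}{(4-\rho)^{3/2}} ,
\end{equation}
where, with $Q=\mu_n^{-n/2}$ and $\bar l=2+(n-2)Q$,
\begin{equation}\label{chi}
\chi_n=\frac{1-Q}{1+Q}\left[\frac{\bar l}{Q}\cot^2u+\frac{4+(n-2)^2Q}{\bar l}\right].
\end{equation}
Two spins of depth at least $2\sqrt W$ whose abscissas differ by $d$ satisfy $|\langle\cos(\varphi_i-\varphi_j)\rangle|\le Ce^{-cd}+Ce^{-c\sqrt W}$.

(ii) If the limit of $\rho$ exceeds $\rho_4$, the sample is a ferromagnet:
\begin{equation}\label{ferro}
R\asymp 2^W4^L\ln W,\qquad M\to\frac{1+|\alpha|}{6\alpha^2}\quad\text{in probability}.
\end{equation}

(iii) In every ground state of every sample, the apex spins of one vertical column point in at most two directions, which differ by $2u$. The average of $\cos(\varphi_i-\varphi_j)$ over a column is therefore at least $\cos^2u$.

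The regular hexagon belongs to the phase $n=2$. For it,
\[
R\asymp18^L,\qquad \langle M^2\rangle\simeq\tfrac8{81}(1+2\cos u)^2(1+3\cot^2u)\,N^{-1/2}.
\]
The rhombus has $\rho\to2$. It is a ferromagnet with $R\asymp8^L\ln L$, so its exponent is $\ln8\approx2.079$.

We begin the derivation with a single triangle, with apex $S_A$ and base $S_1,S_2$. Up to a constant its energy is $\frac{|\alpha|}2\,\big|S_1+S_2-S_A/|\alpha|\big|^2$. This vanishes exactly when the base phases are $\varphi_A\pm u$, in either order. Every bond belongs to one triangle, and the construction below minimizes all triangles at once. Hence the ground states are the configurations with $S_A=|\alpha|(S_1+S_2)$ on every triangle.

Next we take a hexagonal plaquette, centered at $(m,t)$ between the apexes $(m\pm1,t)$. The two triangles at an apex have the same pair of base phases. The upper base is thus either a copy of the lower one or has the two phases interchanged. Let the two lower bases carry, from left to right, the phases $2uh_1,2uh_2$ and $2uh_3,2uh_4$, with $|h_{i+1}-h_i|=1$. The top bond of the plaquette must carry a phase difference $\pm2u$ modulo $2\pi$.

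If both pairs are copied, this is automatic. If only one is interchanged, the difference is $0$ or $\pm4u$, which is impossible for $0<u<\pi/3$. If both are interchanged, it is $2u(h_4-h_1)$, that is, $\pm2u$ or $\pm6u$, and the latter is allowed only for $u=\pi/4$. Therefore \emph{all} pairs in a row are copied or \emph{all} are interchanged. The interchange is forbidden exactly when some plaquette of the row has both $h_1\ne h_3$ and $h_2\ne h_4$.

We now turn to the whole sample. Write the phases of chain $0$ as $2uh(p)$, $p=0,\dots,2W-1$, with $h(0)=0$ and $|h(p+1)-h(p)|=1$. Since the sample narrows away from its middle row, the other chains follow from one binary choice in each of the $2L-1$ rows of plaquettes. Each chain site then inherits its phase from a site $p$ of chain $0$, which we call its label.

We claim that the base of the apex $(m,t)$ carries the even label $m-s_t$ and the odd label $m+s_t$, where
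\[
s_{-1}=-\tfrac12,\qquad s_0=\tfrac12,\qquad |s_{t+1}-s_t|=1 .
\]
This is true in rows $-1$ and $0$. Suppose it is true in rows $t-1$ and $t$. The side apexes of the plaquette $(m,t)$ carry the four labels $m\pm1-s_t$ and $m\pm1+s_t$, and its bottom bond carries two of them, $m\mp s_{t-1}$. A copy puts the same two on the top bond, so that $s_{t+1}=s_{t-1}$. An interchange puts the other two there, so that $s_{t+1}=2s_t-s_{t-1}$. The downward induction is identical. The binary choices are thus the steps of a simple walk $(s_t)_{|t|\le L}$, and an interchange is a time at which the walk goes straight.

Call $p\in\{1,\dots,2W-2\}$ a \emph{jump} if $h(p-1)\ne h(p+1)$. The jumps mark the zero-energy chiral domain walls that cross the chains \cite{MOK}. Together with the sign of $h(1)$ they determine $h$. By the plaquette rule, an interchange in row $t$ is forbidden exactly when $m-s_t$ and $m+s_t$ are both jumps for some plaquette $(m,t)$. The plaquettes in column $m$ are those with $|t|<k(m)$ and $m-s_t$ odd.

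Let $s_k^+\ge\frac12$ and $s_k^-\le-\frac12$ be the maximum and minimum of $s_t$ over $|t|\le k$, where $k\geq1$. The values through which the walk goes straight at times $|t|<k$ are precisely those strictly between $s_k^-$ and $s_k^+$. We conclude that \emph{the ground states correspond one-to-one to a sign, a walk, and a set of jumps such that}
\begin{equation}\label{rule}
\frac{q-p}2\notin(s_k^-,s_k^+),\qquad k=k\Big(\frac{p+q}2\Big),
\end{equation}
\emph{for every odd jump $p$ and every even jump $q$}. If $Z(s)$ is the number of such sets, then
\begin{equation}\label{exact}
R=2\sum_sZ(s)=4^L\,\E Z(s).
\end{equation}
Here $\E$ and $\Prw$ refer to the uniform measure on the $2^{2L-1}$ walks.

For the rhombi with $L=1,2$, Eq.~\eqref{exact} gives $2(4+3)=14$ and $2(16+3\cdot12+9+8+8+7)=168$. The same count by hand for $L=3$ gives $1864$. These are the first entries of Table I in Ref.~\cite{WVK}.

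We shall use two simple consequences of the construction. The first is
\begin{equation}\label{lip}
|s_k^\pm-s_{k'}^\pm|\le|k-k'| .
\end{equation}
The second concerns the total spin. The label $p$ occurs once in each chain and each apex row wide enough to contain its displaced position $p\pm s_t$. Since $S_A=|\alpha|(S_1+S_2)$,
\begin{equation}\label{spin}
\sum_iS_i=\sum_pw(p)\,e^{2iuh(p)},\qquad
w(p)=2(1+|\alpha|)\,k(p)+O\big(1+\max_t|s_t|\big),
\end{equation}
where $w$ depends only on the walk.

Statement (iii) follows directly. The apex $(m,t)$ has the phase $u[h(m-s_t)+h(m+s_t)]$, and within a column the values $s_t$ fill a progression of step two. If both terms varied, there would be an odd jump $m-s'$ and an even jump $m+s''$ with $s',s''\in(s_k^-,s_k^+)$, where $k=k(m)$. Put $j=|s'-s''|/2$. The midpoint of these jumps has depth at least $k-j$, while $(s'+s'')/2\in(s_k^-+j,\,s_k^+-j)$. By Eq.~\eqref{lip}, this violates Eq.~\eqref{rule}. So one term is constant and the other differs from it by $\pm1$, which proves (iii).

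To count the jumps, we first suppose that the excluded interval in Eq.~\eqref{rule} is fixed, with length $n$ and center $\bar s$. Move the odd jumps to $p+\bar s$ and the even jumps to $q-\bar s$. The rule then says that jumps of different species are at least $n$ apart. Distances within a species are even, and distances between species have the parity of $n$. A configuration is therefore a word in three tiles:
an empty tile of length $2$;
a tile of length $2$ ending in a jump of the same species as the previous jump;
and a tile of length $n$ ending in a jump of the other species.

With $z=\mu_n^{-1/2}$, Eq.~\eqref{munu} reads $2z^2+z^n=1$. We may thus give the tiles the probabilities $z^2$, $z^2$ and $Q=z^n$, and a word of length $l$ has probability $z^l$. The words stopped on first passing a given point have total probability one, and the shift by $\bar s$ and the last tile change lengths only by $O(n)$. So the number of configurations on an interval of length $l$ lies between
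\begin{equation}\label{gas}
c^n\mu_n^{l/2}\quad\text{and}\quad C^n\mu_n^{l/2}.
\end{equation}
For odd $n$ this gas is the random walk with long-range constraints of Peled and Spinka, and its growth rate $\mu_n$ is due to them \cite{PS}.

In the actual problem the length $n_k=s_k^+-s_k^-$ grows with the depth. Define the decreasing positive sequences
\[
x_n=\ln(\mu_n/2),\qquad y_n=\ln(2/\nu_n).
\]
Fix a cutoff $K\ge2$ and put $\hat n_k=\min(n_k,K)$. The number of columns $m$ of depth $k$ is $a_k=2$ for $k<L$, and $a_L=2(W-L)-1$. We relax Eq.~\eqref{rule} by freezing the excluded interval once it reaches length $K$. The columns then split into at most $2K$ blocks, each with a constant interval. Dropping the constraints between blocks and using Eq.~\eqref{gas}, we find
\begin{equation}\label{Zbound}
Z(s)\le e^{CK^2}2^WY_L,\qquad
Y_\theta=\exp\Big(\frac12\sum_{k\le\theta}a_kx_{\hat n_k}\Big)\le\exp\Big(\frac2\rho\sum_{k\le\theta}x_{\hat n_k}\Big).
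\end{equation}
The last inequality holds for all $\theta\le L$, since $x_{\hat n_k}$ is nonincreasing in $k$.

The walk pays for a small range. The adjacency matrix of a path with $n+1$ vertices has largest eigenvalue $\nu_n$. Hence $j$ steps stay on such a path with probability between $c_ne^{-jy_n}$ and $\sqrt{n+1}\,e^{-jy_n}$. Apply this to both ends of the walk, on each stretch where $\hat n_k$ is constant and less than $K$. The first step of a stretch is accounted for by a factor $e^{2y_n}\le4$. For any prescribed sequence we obtain
\begin{equation}\label{Pbound}
\Prw(\hat n_1,\dots,\hat n_\theta)\le(4K)^K\exp\Big(-2\sum_{k\le\theta}\hat y_{\hat n_k}\Big),
\end{equation}
where $\hat y_n=y_n$ for $n<K$ and $\hat y_K=0$. There are at most $(\theta+1)^K$ such sequences.

The competition is thus governed by $g_n=x_n-\rho y_n$, and only $n\le4$ can win. Indeed, $x_n/y_n$ equals $1$, $1.170$, $1.271$ and $\rho_4$ for $n=1,\dots,4$, while $x_n<1.3\,y_n$ for all $n\ge5$. For $n=5,6,7$ the last claim follows from $\mu_n<2.29,\ 2.21,\ 2.15$, as seen by substitution in Eq.~\eqref{munu}, and from $y_n>0.1042,\ 0.0791,\ 0.0622$. For $n\ge8$ it follows from
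\[
x_n\le2^{-n/2},\qquad y_n\ge\frac{\pi^2}{2(n+2)^2},
\]
both of which hold for all $n\ge2$. Consequently
\begin{equation}\label{ratio}
x_n\le\rho_4\,y_n\qquad\text{for all }n .
\end{equation}
For $\rho<\rho_4$ and $n\ge5$ we get $g_n<(\rho_4-\rho)y_4=g_4$. For $n\le3$ we have $g_n-g_{n+1}=(y_n-y_{n+1})(\rho_n-\rho)$. So on $(\rho_{n-1},\rho_n)$ the unique maximum is $g_n$, and it is positive.

Consider such an interval, and fix $K>4$ with $x_K<g_n$. Put $\hat g_j=x_j-\rho\hat y_j$. By Eqs.~\eqref{exact}, \eqref{Zbound} and \eqref{Pbound}, a prescribed sequence contributes to $R$ at most
\begin{equation}\label{seq}
C_K\,2^W4^L\exp\Big[\frac2\rho\sum_{k\le L}\hat g_{\hat n_k}-\Big(\frac2\rho-1\Big)\sum_{k\le L}\big(x_{\hat n_k}-x_{\hat n_L}\big)\Big].
\end{equation}
The terms of the second sum are nonnegative, so the exponent is at most $Wg_n$. Each $k$ with $\hat n_k\ne n$ lowers it by a positive constant. If $\hat n_L>n$, so does each $k$ with $\hat n_k=n$, through the second sum. At most $(j+1)^K$ sequences have $j$ entries different from $n$. Summing over sequences gives $R\le C\,2^W4^Le^{Wg_n}=C\mu_n^W\nu_n^{2L}$. The matching lower bound comes from the walks confined to one fixed interval of length $n$, together with Eq.~\eqref{gas}.

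Equation~\eqref{entropy} follows in the same way for every $\rho$. For the upper bound, let $K$ be arbitrarily large in Eq.~\eqref{seq}. For the lower bound with $n=\infty$, use jumps of one parity only, which are allowed for every walk.

The same summation shows that, with $\ell=\lceil\sqrt W\rceil$, we have $n_\ell=n_L=n$ except with probability $O(e^{-c\sqrt W})$. To compute the magnetization, we condition on such a walk and on the jumps of depth less than $\ell$. The other jumps form the homogeneous gas with fixed boundary conditions. Define the step functions
\[
A(x)=h(p)\quad(p\text{ even},\ |x-\bar s-p|<1),\qquad
B(x)=h(q)\quad(q\text{ odd},\ |x+\bar s-q|<1),
\]
and put $\psi=e^{iu(A+B)}$. Overlapping steps belong to the base of some triangle, so $|A-B|=1$ and $e^{2iuA}+e^{2iuB}=2\psi\cos u$. Equation~\eqref{spin} becomes
\begin{equation}\label{int}
\sum_iS_i=(1+2\cos u)\int k(x)\psi(x)\,dx+O(W).
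\end{equation}
The error includes the two tips of the sample, which contribute $O(\ell^2)$.

Each jump multiplies $\psi$ by $e^{\pm2iu}$. If a jump has just raised $A$ to $B+1$, the next one either lowers $A$ again or raises $B$. In general, the sign is reversed at a jump of the same species and kept at a jump of the other species.

The gas has a finite two-site transfer matrix, whose states record the last few sites and the sign of $A-B$. This matrix is primitive, because any two states can be joined through an empty stretch. Correlations of $\psi$ are obtained by attaching the phases $e^{\pm2iu}$ to its entries. By Wielandt's theorem \cite{Gant}, attaching phases strictly lowers the spectral radius unless all closed paths of equal length acquire the same phase. Here an empty stretch acquires the phase $1$, and a stretch with one jump of each species acquires $e^{\pm4iu}\ne1$. Hence the correlations of $\psi$ decay exponentially, uniformly in the boundary conditions. Every spin is $\psi$ times a local function of the state, which proves the correlation bound in (i).

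Away from the ends the gas converges exponentially fast to the stationary process of independent tiles. Since $k(x)$ varies slowly and $\int k^2dx\simeq2L^2(W-2L/3)$, Eq.~\eqref{int} gives
\begin{equation}\label{var}
N^2\langle M^2\rangle\simeq(1+2\cos u)^2\,\chi\cdot2L^2\Big(W-\frac{2L}3\Big),
\end{equation}
where $\chi$ is the mean square of $\int\psi\,dx$ per unit length in the tile process.

It remains to find $\chi$. Let $\psi G$ be the expected integral of $\psi$ from the start of a tile onwards, given that the last sign was positive. For a negative sign it is $\psi G^*$. The expectation converges because $|z^2+Qe^{2iu}|+z^2<1$. The mean tile length is $4z^2+nQ=\bar l$, and conditioning on the first tile gives
\[
G=\bar l+z^2G+z^2e^{-2iu}G^*+Qe^{2iu}G .
\]
With $2z^2=1-Q$, the solution is $e^{iu}G=G'+iG''$, where
\[
G'=\frac{\bar l\,(1-Q)\cos u}{2Q(1+Q)\sin^2u},\qquad G''=\frac{\bar l}{(1+Q)\sin u}.
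\]
The integral over the first tiles plus the expected remainder is a martingale. The remainder has constant modulus $|G|$, so each increment has the mean square
\begin{align*}
\sigma^2&=8z^2+n^2Q+2\,\mathrm{Re}\big[2z^2G+2z^2e^{-2iu}G^*+nQe^{2iu}G\big]\\
&=4(1-Q)+n^2Q+2\bar l\,G'\cos u-2nQ\,G''\sin u .
\end{align*}
Then $\chi=\sigma^2/\bar l$, which is $\chi_n$ of Eq.~\eqref{chi}. Inserting $N\simeq\frac34\rho(4-\rho)W^2$ in Eq.~\eqref{var} gives Eq.~\eqref{law} and completes the proof of (i).

We now turn to $\rho>\rho_4$. Choose $r>1$ such that $r\rho_4\le\rho$ for all large $W$. In $Y_\theta$ we now take the cutoff $K=2+\lceil2\log_2\theta\rceil$, so that $x_K\le1/\theta$. Equations~\eqref{Zbound}--\eqref{ratio} then give
\begin{equation}\label{holder}
\E Y_\theta^{\,r}\le e^{C\ln^2(2\theta)}.
\end{equation}
The confinement estimate for the walk gives $\E2^{-n_\theta}\le2^{-\theta^{1/3}}+\Prw(n_\theta\le\theta^{1/3})\le Ce^{-c\theta^{1/3}}$. By H\"older's inequality,
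\begin{equation}\label{stretch}
\E\big[Y_\theta\,2^{-n_\theta}\big]\le Ce^{-c\theta^{1/3}} .
\end{equation}

We also need the reflection principle \cite{Feller}. A walk of $j$ steps rises by at most $v\ge0$ with probability at most $C(v+1)/\sqrt{j+1}$, and it does not rise at all with probability at least $c/\sqrt{j+1}$. At time $\theta$ both ends of our walk are within $2\theta$ of $s_\theta^\pm$. Hence, for $k\ge\theta\ge1$,
\begin{equation}\label{ballot}
\E\Big[2^{-|s_k^\pm-s_\theta^\pm|}\,\Big|\,(s_t)_{|t|\le\theta}\Big]\le\frac{C\theta^2}{k-\theta+1}\le\frac{C\theta^3}k .
\end{equation}

Call two consecutive jumps of opposite parity a \emph{switch}. Its width is their distance, its column is their midpoint, and its sign is $+$ if the left jump is odd and $-$ otherwise. Signs of successive switches alternate. By Eq.~\eqref{rule}, a switch of sign $\pm$ and depth $k$ has width at least $2|s_k^\pm|$. We claim that the number $R_k$ of ground states whose deepest switch has depth $k$ satisfies
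\begin{equation}\label{Rk}
R_k\le C\,2^W4^L\,a_k/k .
\end{equation}

With a single switch of given column and width $b$, there are at most $C2^{W-b/2}$ sets of jumps. The sum over $b$ is at most $C2^{W-|s_k^\pm|}$, and Eq.~\eqref{ballot} with $\theta=1$ gives the required bound.

Suppose there are several switches. Since $k(m)$ first increases and then decreases, a deepest switch has a neighboring switch of some depth $\theta\le k$ such that all the others have depth at most $\theta$. Fix these two switches, with widths $b$ and $b'$, and remove their empty interiors. Cut the remaining columns where the depth passes $\theta$.

A piece of depth greater than $\theta$ contains no switch. Its jumps have one parity and contribute a factor $\sqrt2$ per column, up to a constant. The other pieces are bounded as in Eq.~\eqref{Zbound}. Each removed column would have contributed at least $\sqrt2$. The number of sets of jumps is therefore at most
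\[
e^{C\ln^2(2\theta)}\,2^W\,Y_\theta\,2^{-(b+b')/2}.
\]
The two switches have opposite signs, so summing over the widths replaces the last factor by
\[
C\,2^{-|s_k^\pm|-|s_\theta^\mp|}=C\,2^{-n_\theta}\,2^{-|s_k^\pm-s_\theta^\pm|}.
\]
We average with Eqs.~\eqref{ballot} and \eqref{stretch} and sum over the columns of both switches. The resulting contribution to $R_k$ is at most
\[
C\,2^W4^L\,\frac{a_k}k\sum_\theta a_\theta\,\theta^3e^{C\ln^2(2\theta)-c\theta^{1/3}} .
\]
The sum is bounded, because $a_\theta\le C\theta$. This proves Eq.~\eqref{Rk}.

The states without switches number at most $C2^W4^L$, and $\sum_ka_k/k=2\ln L+O(1)$. Hence $R\le C2^W4^L\ln W$.

For the lower bound, take an odd $p<L$ and a single switch at $p,p+1$, whose depth is $p$. There are $2^{W-2}$ such sets of jumps. By Eq.~\eqref{lip}, all of them are allowed whenever $s_p^+=\frac12$, and this has probability at least $c/p$. Summing over $p$ gives $R\ge c\,2^W4^L\ln W$.

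To find the magnetization, put $\ell=L/\ln L$. By Eq.~\eqref{Rk}, a switch of depth at least $\ell$ occurs with probability $O(\ln\ln L/\ln L)$. By Eqs.~\eqref{Zbound} and \eqref{holder}, the fraction of ground states with $\max|s_t|>L^{2/3}$ is at most
\[
e^{C\ln^2L}\;\Prw\big(\max|s_t|>L^{2/3}\big)^{1-1/r}\le e^{C\ln^2L-cL^{1/3}} .
\]
So with probability tending to one, $\max|s_t|\le L^{2/3}$ and the region of depth at least $\ell$ contains jumps of one parity only.

Suppose that it contains no even jumps; the other case is symmetric. Condition on the walk and on all even jumps. The odd jumps of depth at least $2\ell$ are then unconstrained, so they occur independently with probability $1/2$. In that region $h$ has a constant value $h_0$ on odd labels and independent values $h_0\pm1$ on even labels. Chebyshev's inequality applied to Eq.~\eqref{spin} gives
\[
\sum_iS_i=e^{2iuh_0}\,\frac{1+\cos2u}2\sum_pw(p)+o(N)
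\]
in probability. Since $\sum_pw(p)\simeq\frac23(1+|\alpha|)N$, we obtain $M\to\frac23(1+|\alpha|)\cos^2u$. This is Eq.~\eqref{ferro}, and (ii) is proved.

Finally, we treat $u=\pi/4$, that is, $f=(2+\sqrt2)/4$. This value was also singled out in Ref.~\cite{NFE}, and the plaquette analysis shows that it is the only exceptional one below $f=1$. Heights are now defined modulo $4$ and every interchange is allowed. Rule \eqref{rule} disappears, and $R=4^{W+L-1}$. The variables $e^{2iuh(p)}$ are independent of the walk, and they are mutually orthogonal because $\cos2u=0$. Equation~\eqref{spin} gives $N^2\langle M^2\rangle=\sum_p\E w(p)^2$, which is Eq.~\eqref{law} with $\chi_1=2$, for every aspect ratio.

In conclusion, the ground states of the frustrated kagome $XY$ model on hexagonal samples reduce exactly to a random walk and a two-species gas. The order across the chains seen in Ref.~\cite{AF} is present in every ground state. The $N^{-1/4}$ law holds, with the amplitude \eqref{law}, in the four phases where the walk stays confined. Above $\rho_4\approx1.309$ the entropy of the free walk prevails, one species is expelled from the bulk, and the magnetization is finite. Samples with the same couplings but different shapes therefore have different bulk order. We have not treated the isotropic point $f=1$, nonzero temperatures, or the magnetization exactly at the four transition points.

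\begin{thebibliography}{9}
\bibitem{Baxter} R. J. Baxter, J. Math. Phys. \textbf{11}, 784 (1970).
\bibitem{WVK} F. Wang, A. Vishwanath, and Y. B. Kim, Phys. Rev. B \textbf{76}, 094421 (2007); arXiv:0704.0933.
\bibitem{YAE} T. Yavors'kii, W. Apel, and H.-U. Everts, arXiv:0704.1441.
\bibitem{AF} A. Andreanov and M. V. Fistul, arXiv:1912.06397.
\bibitem{NFE} O. Neyenhuys, M. V. Fistul, and I. M. Eremin, arXiv:2308.07143.
\bibitem{MOK} H. Masuda, T. Okubo, and H. Kawamura, arXiv:1201.5441.
\bibitem{PS} R. Peled and Y. Spinka, arXiv:1310.1583. Their $\lambda(d)$ is our $\mu_{2d+1}$.
\bibitem{Gant} F. R. Gantmacher, \emph{The Theory of Matrices}, Vol.~2 (Chelsea, New York, 1959), Chap.~XIII.
\bibitem{Feller} W. Feller, \emph{An Introduction to Probability Theory and Its Applications}, Vol.~1, 3rd ed. (Wiley, New York, 1968), Chap.~III.
\end{thebibliography}

\end{document}
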